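\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Two Ball Intersection Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miesch and Pav\'on proved that a complete $4$-hyperconvex metric space is $n$-hyperconvex for all $n$, that the same holds for externally and weakly externally hyperconvex subsets, and that for $n \geq 3$ completeness turns almost $n$-hyperconvexity into $n$-hyperconvexity. We derive all of these statements from one counting argument. It uses only the triangle inequality and a geometric series.
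\end{abstract}

\maketitle

\section{Introduction} \label{Sec:Intro}

Aronszajn and Panitchpakdi \cite{AroP} introduced hyperconvexity, together with its variants for a bounded number of balls, in order to study extensions of uniformly continuous maps. Lindenstrauss \cite{Lin} related the finite variants to extensions of compact operators. He also discovered that in a Banach space the condition for four balls implies the condition for any finite number. Miesch and Pav\'on \cite{MieP} carried this over to all complete metric spaces. The purpose of this note is to give a short proof of their result.

We write $B(x,r)$ for the closed ball of radius $r \geq 0$ around $x$. Let $A$ be a non-empty subset of a metric space $(X,d)$. Call a family $\{B(x_i,r_i)\}_{i=1}^n$ of balls in $X$ \emph{compatible with $A$} if
\[
d(x_i,x_j) \leq r_i + r_j \quad \text{and} \quad d(x_i,A) \leq r_i \qquad \text{for all } i,j.
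\]
Following \cite{MieP}, we say that $A$ is
\begin{itemize}
\item \emph{externally $n$-hyperconvex} in $X$ if any $n$ balls compatible with $A$ have a common point in $A$;
\item \emph{almost externally $n$-hyperconvex} in $X$ if any $n$ balls compatible with $A$ have a common point in $A$ once their radii are increased by an arbitrary $\eps>0$;
\item \emph{weakly externally $n$-hyperconvex} in $X$ if it is externally $n$-hyperconvex in each of the spaces $A \cup \{x\}$, $x \in X$.
\end{itemize}
The space $X$ is \emph{(almost) $n$-hyperconvex} if it is (almost) externally $n$-hyperconvex in itself. Balls may be repeated, so each property passes from $n$ to all smaller numbers.

The results we prove are Theorems~1.1 and~1.2 of \cite{MieP}.

\begin{Thm}[Miesch--Pav\'on]\label{Thm:Almost}
For $n \geq 3$, every almost $n$-hyperconvex metric space that is complete is $n$-hyperconvex.
\end{Thm}

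\begin{Thm}[Miesch--Pav\'on]\label{Thm:Four}
For a non-empty subset $A$ of a complete metric space $X$, each of the following properties holds for all $n$ if and only if it holds for $n=4$:
\begin{enumerate}[(i)]
\item $X$ is $n$-hyperconvex;
\item $A$ is externally $n$-hyperconvex in $X$;
\item $A$ is weakly externally $n$-hyperconvex in $X$.
\end{enumerate}
\end{Thm}

Neither threshold can be lowered. A complete, almost $2$-hyperconvex space need not be $2$-hyperconvex, and $l_1^3$ is $3$-hyperconvex without being $4$-hyperconvex, see \cite{AroP,MieP}.

The proof in \cite{MieP} goes through a Helly property for externally $2$-hyperconvex subsets. It rests on a three-step approximation inside two such sets \cite[Lemma~2.5]{MieP}, a further iteration for three sets \cite[Lemma~2.6]{MieP}, and several inductions. We know of no other proof for general metric spaces; the lecture notes \cite[Theorem~4.3]{Hae}, for instance, quote the result from \cite{MieP}.

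Our argument needs no auxiliary sets. With $n$ balls at our disposal, we can take a step of length less than $\delta$ that lowers our bounds on the distances to $n-1$ chosen centers by $\delta$. The bounds for the other centers rise by $\delta$. If there are $2n-3$ centers and we choose them in cyclic order, then over a full cycle each bound falls $n-1$ times and rises $n-2$ times. So all bounds improve, and in the limit we obtain a common point of $2n-3$ balls (Proposition~\ref{Prop:Main}). Both theorems, with their thresholds, can now be read off: $2n-3 \geq n$ exactly when $n \geq 3$, and $2n-3 > n$ exactly when $n \geq 4$.

Several ingredients have precedents. Spending one ball to keep successive approximations close together goes back to Aronszajn and Panitchpakdi, who showed that complete, almost $(n+1)$-hyperconvex spaces are $n$-hyperconvex, cf.\ \cite[Lemma~2.2]{MieP}. Short steps alternating between two sets appear in the proof of \cite[Lemma~2.5]{MieP}, which builds on \cite{Mie}. The majority count is modelled on Lindenstrauss' proof of \cite[Theorem~4.1]{Lin}. There one takes the barycenter of points chosen in subfamilies, each ball belonging to more than half of the subfamilies. This requires a linear structure or, as in the appendix of \cite{MieP}, a geodesic bicombing. Our observation is that the barycenter can be replaced by visiting the subfamilies one after another in short steps.

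No outside result is used in the proofs. The Helly property mentioned above and the results of \cite{MieP} on convex subsets are not treated here.

\section{Finite hyperconvexity} \label{Sec:Finite}

Throughout this section, $A$ is a non-empty subset of a metric space $X$. We begin by passing to strict inequalities, which removes $\eps$ from the rest of the argument.

\begin{Lem}\label{Lem:Strict}
Let $A$ be almost externally $n$-hyperconvex in $X$. Suppose that $p_1,\dots,p_n \in X$ and $s_1,\dots,s_n>0$ satisfy $d(p_i,p_j) < s_i+s_j$ and $d(p_i,A) < s_i$ for all $i,j$. Then there is $a \in A$ with $d(a,p_i) < s_i$ for all $i$.
\end{Lem}

\begin{proof}
For small $\eps>0$, the balls $B(p_i,s_i-2\eps)$ are compatible with $A$. Take $a \in A \cap \bigcap_{i=1}^n B(p_i,s_i-\eps)$.
\end{proof}

The next lemma carries out one cycle of steps.

\begin{Lem}\label{Lem:Cycle}
Let $n \geq 3$ and $m := 2n-3$. Let $A$ be almost externally $n$-hyperconvex in $X$, let $\{B(x_i,r_i)\}_{i=1}^m$ be compatible with $A$, and put
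\[
e(y) := \max_{1 \leq i \leq m} \bigl( d(y,x_i) - r_i \bigr).
\]
If $y \in A$ and $\delta>0$ satisfy $e(y) < n\delta$, then there is $y' \in A$ with
\[
e(y') < (n-1)\delta \quad \text{and} \quad d(y,y') < m\delta.
\]
\end{Lem}

\begin{proof}
For $k=1,\dots,m$, let $S_k := \{k,k+1,\dots,k+n-2\}$, with indices taken modulo $m$. Each $S_k$ has $n-1$ elements. Each index $i$ lies in $n-1$ of these sets and outside the other $n-2$. Define integers by
\[
t_i(0) := n, \qquad
t_i(k) :=
\begin{cases}
t_i(k-1) - 1 & \text{if } i \in S_k,\\
t_i(k-1) + 1 & \text{if } i \notin S_k.
\end{cases}
\]
For fixed $i$ we subtract $n-1$ times and add $n-2$ times. Hence $t_i(k) \geq 1$ for all $k$, and $t_i(m) = n-1$.

We construct $y_0,y_1,\dots,y_m \in A$, with consecutive points less than $\delta$ apart, such that
\begin{equation}\label{Eq:Bound}
d(y_k,x_i) < r_i + t_i(k)\delta \qquad \text{for } i = 1,\dots,m.
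\end{equation}
By assumption we can take $y_0 := y$. Given $y_{k-1}$, consider the following $n$ centers and radii:
\[
y_{k-1} \text{ with radius } \delta, \qquad x_i \text{ with radius } s_i := r_i + t_i(k)\delta \quad (i \in S_k).
\]
They satisfy the hypotheses of Lemma~\ref{Lem:Strict}. Indeed, $y_{k-1} \in A$. Since $s_i > r_i$, we have $d(x_i,A) < s_i$ and $d(x_i,x_j) < s_i+s_j$ for $i,j \in S_k$. Finally,
\[
d(y_{k-1},x_i) < r_i + t_i(k-1)\delta = \delta + s_i \qquad \text{for } i \in S_k.
\]
So there is $y_k \in A$ with $d(y_{k-1},y_k) < \delta$ that satisfies \eqref{Eq:Bound} for $i \in S_k$. For $i \notin S_k$, the triangle inequality gives
\[
d(y_k,x_i) < \delta + r_i + t_i(k-1)\delta = r_i + t_i(k)\delta.
\]
This completes the construction, and $y' := y_m$ has the required properties.
\end{proof}

Repeating the cycle on smaller and smaller scales gives the statement behind both theorems.

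\begin{Prop}\label{Prop:Main}
Let $n \geq 3$. If $A$ is complete and almost externally $n$-hyperconvex in $X$, then $A$ is externally $(2n-3)$-hyperconvex in $X$.
\end{Prop}

\begin{proof}
Let $m := 2n-3$, let $\{B(x_i,r_i)\}_{i=1}^m$ be compatible with $A$, and define $e$ as in Lemma~\ref{Lem:Cycle}. Pick $z_0 \in A$ and then $\delta_0>0$ with $e(z_0) < n\delta_0$. Put $\delta_l := (1-\frac1n)^l\delta_0$, so that $(n-1)\delta_l = n\delta_{l+1}$. Lemma~\ref{Lem:Cycle} yields, one after another, points $z_l \in A$ with
\[
e(z_l) < n\delta_l \quad \text{and} \quad d(z_l,z_{l+1}) < m\delta_l.
\]
As $\sum_l \delta_l < \infty$, they converge to some $z \in A$. By continuity $e(z) \leq 0$, which means that $z$ lies in every ball $B(x_i,r_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Almost}]
Apply Proposition~\ref{Prop:Main} with $A=X$ and use that $2n-3 \geq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Four}]
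Only the passage from $4$ to all $n$ needs proof. For $n \geq 4$ we have $2n-3 \geq n+1$. By Proposition~\ref{Prop:Main} and induction, a non-empty complete set that is externally $4$-hyperconvex in a metric space $Y$ is therefore externally $n$-hyperconvex in $Y$ for all $n$. Applied to the set $X$ in $Y=X$, this is (i).

In (ii) and (iii) the set $A$ is closed. Indeed, if $d(x,A)=0$, then the ball $B(x,0)$ is compatible with $A$ and has its center in $A \cup \{x\}$, so either hypothesis forces $x \in A$. Thus $A$ is complete. Taking $Y=X$ gives (ii), and taking $Y = A \cup \{x\}$ for each $x \in X$ gives (iii).
\end{proof}

\begin{Rem}
For a closed subset $A$ of a complete space $X$, Proposition~\ref{Prop:Main} applied in $X$ or in $A \cup \{x\}$ also gives the external and weakly external versions of Theorem~\ref{Thm:Almost}, see \cite[Proposition~2.7]{MieP}. Moreover, completeness served only to find the limit $z$. Without it we still have $e(z_l) < n\delta_l \to 0$. Hence in any metric space, an almost externally $4$-hyperconvex subset is almost externally $n$-hyperconvex for all $n$.
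\end{Rem}

\begin{Expl}
For the passage from four balls to five, the cycle in Lemma~\ref{Lem:Cycle} runs as follows.
\[
\begin{array}{c|c|ccccc}
k & S_k & t_1(k) & t_2(k) & t_3(k) & t_4(k) & t_5(k) \\ \hline
0 &           & 4 & 4 & 4 & 4 & 4 \\
1 & \{1,2,3\} & 3 & 3 & 3 & 5 & 5 \\
2 & \{2,3,4\} & 4 & 2 & 2 & 4 & 6 \\
3 & \{3,4,5\} & 5 & 3 & 1 & 3 & 5 \\
4 & \{4,5,1\} & 4 & 4 & 2 & 2 & 4 \\
5 & \{5,1,2\} & 3 & 3 & 3 & 3 & 3
\end{array}
\]
Five steps of length less than $\delta$ bring the bound on $e$ from $4\delta$ down to $3\delta$. In the passage from three balls to four, each step would lower two bounds and raise two. Nothing would be gained, in accordance with the example of $l_1^3$.
\end{Expl}

\end{document}
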